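\documentclass[12pt,fleqn]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[round]{natbib}

\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{axiom}{Axiom}
\newtheorem{assumption}{Assumption}

\title{Liability assignment under unverifiable losses: \\ the Green--Laffont problem for finitely many alternatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We study agents who choose among finitely many alternatives, such as cancellation paths in a network, and share losses that are private and unverifiable. By the Green--Laffont theorem, efficiency, strategy-proofness, and budget balance are incompatible on the unrestricted domain. We determine exactly when they are compatible, for any number of agents and any connected type spaces that meet a mild regularity condition. Each tie between efficient alternatives defines a polytope of marginal losses. A rule with all three properties exists if and only if no such polytope both involves every agent and has a non-zero Hadwiger invariant of degree one. In particular, a budget that can be balanced to first order around each profile can be balanced exactly and everywhere. For path selection, the obstructions are precisely the acyclic, bottleneck-free parts of the network that touch every agent. With one agent per edge, a single directed cycle removes the impossibility. We also classify combinatorial auctions with known bundles.

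\medskip
\noindent
\textbf{Keywords:} Liability assignment, budget balance, Groves mechanisms, networks, Hadwiger invariants
\end{abstract}

\section{Introduction}

When a disruption travels through a supply network, the firms involved must decide which contracts to cancel and who should bear the losses. \citet{GHMR} show that a simple agreement aligns their incentives: each firm pays a fixed fraction of the total loss. This works even if losses are private information when the decision is made, provided that they can be verified afterwards. Many losses, such as forgone opportunities and internal adjustment costs, never can. Liabilities must then rest on reports alone.

This leads to a classical problem of mechanism design. We want a rule that minimizes total losses (\textit{efficiency}), makes truthful reporting a dominant strategy (\textit{strategy-proofness}), and neither wastes money nor needs a subsidy (\textit{balance}). Such a rule is called \emph{first-best}. None exists on the unrestricted domain \citep{GL79}. Yet first-best rules do exist for certain problems, notably in queueing \citep{Suijs,Mitra01}. With finitely many alternatives, existence has so far been settled one model at a time.

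We give a general answer. The set of alternatives is any finite set, types may be multidimensional, losses may be non-linear in types, and no symmetry is imposed. At each profile, we list for every efficient alternative the agents' marginal losses with respect to their types. The convex hull of these vectors is the \emph{tie} at that profile. A tie is \emph{universal} if every agent's marginal losses vary across it. A $k$-dimensional tie can be broken by applying $k$ linear criteria in turn, and reversing some of the criteria gives $2^k$ ways of doing so. The tie is \emph{lopsided} if, for some criteria, the alternating sum of the $2^k$ selected points is non-zero. Segments and triangles are lopsided, whereas parallelograms and regular hexagons are not.

Theorem~\ref{TH:main} shows that a first-best rule exists if and only if no tie is both universal and lopsided. Thus every impossibility can be read off from first derivatives at a single profile. Higher-order effects and the global shape of the domain create no further obstruction. The familiar cases have short explanations: a public project gives a segment, the assignment of one object gives a simplex, and a queue of three agents gives a centrally symmetric hexagon.

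Theorem~\ref{TH:network} solves the network problem for every directed graph and every pattern of who bears which losses. The lopsided ties correspond exactly to the acyclic networks without bottlenecks, which is the class studied by \citet{GHMR}. On each of their networks, therefore, verification cannot be dispensed with if all participants have private losses. On the other hand, a first-best rule exists whenever no such subnetwork touches every agent; see Figure~\ref{FIG:cycle}. Theorem~\ref{TH:auction} gives a corresponding classification for combinatorial auctions.

\begin{figure}[!htb]
\centering
\begin{tikzpicture}
\node at (0,0) (s) {$s$};
\node at (2,1) (i) {$i$};
\node at (2,-1) (j) {$j$};
\node at (4,0) (t) {$t$};
\draw [->] (s) -- (i);
\draw [->] (s) -- (j);
\draw [->] (i) -- (t);
\draw [->] (j) -- (t);
\draw [thick,->] (i) to[bend left=20] (j);
\draw [thick,->] (j) to[bend left=20] (i);
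\end{tikzpicture}
\caption{Each of six agents bears a private loss on one edge. A first-best rule exists. If either thick edge is removed together with its agent, none does.}
\label{FIG:cycle}
\end{figure}

\textit{Related literature.}
On connected domains such as ours, the efficient and strategy-proof rules are those of \citet{Groves}; see \citet{GL77}, \citet{Hol79}, and \citet{CO}. One of them is balanced exactly when the minimal total loss is a sum of functions that each omit one agent \citep{Hol77,LM,Walker}. This condition, recalled in Proposition~\ref{PR:box}, is our starting point. It is an identity that links $2^n$ profiles at a time across the whole domain, and it leaves open which problems satisfy it. \citet{Walker} and \citet{HW} prove generic impossibility results, while \citet{GrovesLoeb} find a positive case with quadratic utilities. The work closest to ours concerns particular families with finitely many alternatives: sequencing and queueing \citep{Suijs,Mitra01,Mitra02}, the assignment of heterogeneous objects \citep{MitraSen}, and market design problems \citep{Yenmez15}. We are not aware of an earlier characterization by first-order conditions, or of an earlier classification of networks, even in the path model of \citet{NR}.

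Other work weakens the requirements. \citet{Moulin} relaxes balance, \citet{NS} relax efficiency, and \citet{Nakamura} gives the designer additional information. \citet{Yenmez26} studies trading networks in which a surplus is allowed but participation must be voluntary.

The alternating sums that we use are, up to normalization, the degree-one Hadwiger invariants. They originate in the study of when one polytope can be cut up and translated into another \citep{Hadwiger,JT}. \citet{KPS} use iterated jumps of the gradient to decide when a piecewise linear function is a combination of maxima with few arguments. Our proof also iterates jumps. It does so across curved surfaces, chosen so that each brings in a new agent. Finally, the role of cycles in Theorem~\ref{TH:network} was suggested by network reliability, where cyclic subgraphs cancel from the inclusion--exclusion formula \citep{SP}.

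\textit{Outline.}
Section~\ref{SEC:model} sets up the model and the axioms. Section~\ref{SEC:geometry} defines ties and states the characterization. Section~\ref{SEC:networks} treats networks, and Section~\ref{SEC:applications} treats production and auctions. Section~\ref{SEC:discussion} discusses two limits of the results, and Section~\ref{SEC:concluding} concludes. The longer proofs are in the Appendix.

\section{Model} \label{SEC:model}

We work with an abstract set of alternatives and return to paths in Section~\ref{SEC:networks}.

\subsection{Primitives}

There is a set $N=\{1,\dots,n\}$ of $n\geq 2$ \textbf{agents} and a finite set $A$ of \textbf{alternatives}. Agent $i$ has a private \textbf{type} $\theta_i$ in a non-empty, open, connected set $\Theta_i\subseteq\R^{d_i}$ and incurs the \textbf{loss} $\ell_i(a,\theta_i)\in\R$ if $a$ is chosen. Benefits are negative losses, and a publicly known cost can be included in any agent's loss. Let $\Theta\equiv\prod_i\Theta_i\subseteq\R^d$, where $d\equiv\sum_i d_i$. A vector $x\in\R^d$ has one component $x_i\in\R^{d_i}$ for each agent. Define
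\[ \textstyle
\ell(a,\theta)\equiv\sum_i\ell_i(a,\theta_i),\qquad
L(\theta)\equiv\min_{a\in A}\ell(a,\theta),\qquad
\mathcal{E}(\theta)\equiv\arg\min_{a\in A}\ell(a,\theta).
\]

A type of agent $i$ is \textbf{regular} if it lies in an open ball in $\Theta_i$ on which each $\ell_i(a,\cdot)$ is continuously differentiable and, for all $a,b\in A$, the gradient of $\ell_i(a,\cdot)-\ell_i(b,\cdot)$ vanishes either everywhere or nowhere. A profile is regular if all its types are.

\begin{assumption}[Regularity] \label{A:regular}
Each $\ell_i(a,\cdot)$ is locally Lipschitz, and almost every type of each agent is regular.
\end{assumption}

The assumption holds whenever losses are real analytic, and it also allows kinks. With affine losses, every type is regular.%
\footnote{Openness is a convenience. If losses extend continuously to boundary types, adding these types does not affect existence: Proposition~\ref{PR:box} uses only connectedness and continuity, and condition~\eqref{EQ:box} passes to limits. Hence every convex domain of loss vectors is covered, by parameterizing its relative interior.}

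\subsection{Liability rules}

A \textbf{rule} selects, at each reported profile $\theta$, an alternative $\alpha(\theta)\in A$ and a payment $p_i(\theta)\in\R$ by each agent. Agent $i$'s \textbf{liability} is her total burden, $\phi_i(\theta)\equiv\ell_i(\alpha(\theta),\theta_i)+p_i(\theta)$. The \textbf{imbalance} of the rule is $\beta(\theta)\equiv\sum_i p_i(\theta)$. A rule is \textbf{first-best} if it satisfies the following three axioms.

\begin{axiom}[Efficiency]
For each $\theta\in\Theta$, $\alpha(\theta)\in\mathcal{E}(\theta)$.
\end{axiom}

\begin{axiom}[Strategy-proofness]
For each $\theta\in\Theta$, $i\in N$, and $\theta_i'\in\Theta_i$,
\[
\phi_i(\theta)\leq\ell_i(\alpha(\theta_i',\theta_{-i}),\theta_i)+p_i(\theta_i',\theta_{-i}).
\]
\end{axiom}

\begin{axiom}[Balance]
For each $\theta\in\Theta$, $\beta(\theta)=0$.
\end{axiom}

\subsection{The box condition}

A \textbf{box} $z$ for a group $K\subseteq N$ specifies two types $z_i^0,z_i^1$, called endpoints, for each $i\in K$. Its corners are $z^v\equiv(z_i^{v_i})_{i\in K}$ for $v\in\{0,1\}^K$. Let $\sgn(v)$ be $1$ if $v$ has an even number of zeros and $-1$ otherwise. The next result is known (see the references above); a short proof is included for completeness.

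\begin{proposition}[Box condition] \label{PR:box}
An efficient rule is strategy-proof if and only if there are functions $h_i$ with $\phi_i(\theta)=L(\theta)-h_i(\theta_{-i})$. A first-best rule exists if and only if, for each box $z$ for $N$,
\begin{equation} \label{EQ:box}
\Delta L(z)\equiv\sum_{v\in\{0,1\}^N}\sgn(v)L(z^v)=0.
\end{equation}
\end{proposition}

With verifiable losses, any positive share of the total gives an agent the right incentives, and the shares can add up to one. Without verification, each agent must bear the whole total at the margin. The excess $(n-1)L$ must then be refunded in a way that no recipient can influence.

When~\eqref{EQ:box} holds, the refunds can be written down. Fix a reference profile $\bar\theta$ and consider the cooperative game $K\mapsto L(\theta_K,\bar\theta_{-K})$. Its Harsanyi dividends are
\[
\gamma_K(\theta)\equiv\sum_{K'\subseteq K}(-1)^{|K\setminus K'|}L(\theta_{K'},\bar\theta_{-K'}).
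\]
A first-best rule is obtained by choosing efficiently and assigning the liabilities
\begin{equation} \label{EQ:rule}
\phi_i(\theta)=L(\theta)-(n-1)\sum_{K\subseteq N\setminus\{i\}}\frac{\gamma_K(\theta)}{n-|K|}.
\end{equation}

\section{Geometric foundations} \label{SEC:geometry}

We define two properties of ties. One records which agents are concerned, and the other depends only on the shape of the tie.

\subsection{Universal ties}

For a polytope $F$, let $\lin F$ be the linear span of $\{x-x'\mid x,x'\in F\}$.

\begin{definition}[Tie]
The \textbf{tie} at a regular profile $\theta$ is the polytope
\[
T(\theta)\equiv\conv\{\nabla\ell(a,\theta)\mid a\in\mathcal{E}(\theta)\}\subseteq\R^d.
\]
It \textbf{involves} agent $i$ if some $x\in\lin T(\theta)$ has $x_i\neq0$. It is \textbf{universal} if it involves every agent.
\end{definition}

Gradients are taken with respect to types. Thus $i$ is involved if a small change in her type has a first-order effect on the comparison between two efficient alternatives.

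\subsection{Lopsided polytopes}

A list $u=(u_1,\dots,u_k)$ of $k\geq1$ vectors \textbf{resolves} a polytope $F$ if no non-zero vector of $\lin F$ is orthogonal to all of them. Given signs $\sigma\in\{-1,1\}^k$, minimize $\sigma_1u_1\cdot x$ over $F$, then minimize $\sigma_2u_2\cdot x$ over the minimizers, and so on. If $u$ resolves $F$, a single point $x_F(\sigma)$ remains.

\begin{definition}[Lopsidedness]
A polytope $F$ is \textbf{lopsided} if, for some list $u$ that resolves it,
\[
H_u(F)\equiv\sum_{\sigma\in\{-1,1\}^k}\sigma_1\cdots\sigma_k\,x_F(\sigma)\neq0.
\]
\end{definition}

The following elementary facts suffice for all our applications. Sums of polytopes are Minkowski sums. Two faces are \emph{opposite} if they are the sets of minimizers and maximizers of one linear function.

\begin{proposition}[Recognizing lopsided polytopes] \label{PR:lopsided}
Let $F$ and $G$ be polytopes.
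\begin{enumerate}[label=(\roman*)]
\item If $u$ resolves $F$, then $H_u(F)\in\lin F$. If moreover $u$ has more than $\dim F$ entries, then $H_u(F)=0$.
\item If $u$ resolves $F+G$, then $H_u(F+G)=H_u(F)+H_u(G)$. A polytope that is a sum of polytopes of smaller dimension is not lopsided.
\item Affinely isomorphic polytopes are either both lopsided or both not.
\item If $F$ has a lopsided facet whose opposite face is not a facet, then $F$ is lopsided.
\item Each simplex of positive dimension is lopsided. A polygon is lopsided if and only if it is not centrally symmetric.
\end{enumerate}
\end{proposition}

\subsection{Existence of first-best rules}

Say that the budget can be \textbf{balanced to first order} at $\theta$ if some efficient and strategy-proof rule has $\beta(\theta)=0$ and $\beta(\theta')=o(\lVert\theta'-\theta\rVert)$ as $\theta'\to\theta$. The rule may depend on~$\theta$.

\begin{theorem}[Characterization of first-best problems] \label{TH:main}
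Under Assumption~\ref{A:regular}, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item There is a first-best rule.
\item The budget can be balanced to first order at each regular profile.
\item No tie is both universal and lopsided.
\end{enumerate}
\end{theorem}

To see why (b) implies (c), we linearize~\eqref{EQ:box} at a universal tie. This expresses the tie through sums and differences of polytopes that each leave out an agent, and these contribute nothing to $H_u$.

The main step is from (c) to (a). Suppose that~\eqref{EQ:box} fails for some box, whose corners may be far apart. Then the alternating sum of agent~1's marginal losses is non-zero over some box for the other agents. The same sum is zero for a box that is collapsed to a point. It must therefore jump as a corner crosses a surface on which two alternatives are equally costly. We restrict attention to that surface. The jump is again an alternating sum over a box, now for fewer agents and with one more tie-breaking criterion. Repeating the argument until no agents remain leaves a single profile, where the tie is universal and lopsided.

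\begin{corollary} \label{CO:simple}
A first-best rule exists if no tie is universal. With at most three alternatives, this condition is also necessary.
\end{corollary}

The second claim holds because a universal tie is then a segment or a triangle. In the first, the agent who is left out may vary with the profile in any way. We need not be able to identify her without using her own report.

The standard examples are now immediate. If a public project is exactly worth its cost, the tie is a universal segment. If all agents value a single object equally, it is a universal simplex. Neither problem has a first-best rule. In the sequencing problem of \citet{Suijs}, agent $i$ has a known processing time $q_i>0$ and a private unit waiting cost $\theta_i>0$, so that $L(\theta)=\sum_{i<j}\min\{\theta_iq_j,\theta_jq_i\}$. Up to translation, each tie is a sum of segments that involve two agents each. By Proposition~\ref{PR:lopsided}, it is lopsided only if there is exactly one segment. Hence a first-best rule exists if and only if $n\geq3$.

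\section{Choosing paths} \label{SEC:networks}

Take a finite directed graph with edge set $E$, a source $s$, and a sink $t$ reachable from $s$. Cycles and parallel edges are allowed, so several sinks can be merged into one. The alternatives are the \textbf{paths}, by which we mean simple directed paths from $s$ to $t$. Agent $i$ bears private losses on a non-empty set $E_i$ of edges, where $\bigcup_iE_i=E$. Her type is a vector $\theta_i\in\R_{>0}^{E_i}$, and
\[ \textstyle
\ell_i(P,\theta_i)=\sum_{e\in P\cap E_i}\theta_i(e).
\]
The sets $E_i$ may overlap. For instance, agents may be nodes that bear losses on their incoming edges, their outgoing edges, or both.

A \textbf{subnetwork} is a non-empty acyclic union of paths. Its \textbf{bottlenecks} are the nodes other than $s$ and $t$ that lie on all its paths. Cutting a subnetwork at its bottlenecks divides it into consecutive sections. A \textbf{block} is a section, of any subnetwork, that has at least two edges.

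\begin{theorem}[Characterization of first-best networks] \label{TH:network}
A first-best rule exists if and only if no block contains an edge from every $E_i$.
\end{theorem}

The reason is that the efficient paths at any profile form a subnetwork. The tie is a product with one factor for each block of that subnetwork, and it is lopsided exactly when there is one block.

\citet{GHMR} assume that the graph is acyclic, has a unique source, and has no bottlenecks. Once its sinks are merged, such a graph is itself a block.

\begin{corollary} \label{CO:source}
On no network of \citet{GHMR} is there a first-best rule, whatever the sets $E_i$.
\end{corollary}

This is consistent with their discussion of private information, where liabilities are based on the losses actually incurred. It matters that every participant has some private loss: an agent with none is never involved in a tie and can absorb the imbalance.

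In the model of \citet{NR}, each edge has its own agent. The only candidate block is then the entire graph.

\begin{corollary} \label{CO:edges}
With one agent per edge, a first-best rule exists if and only if the graph has a directed cycle, an edge that lies on no path, or a node other than $s$ and $t$ that lies on all paths.
\end{corollary}

Under the last two conditions the problem splits into independent parts. Under the first it need not. In Figure~\ref{FIG:cycle}, there is no bottleneck, and each edge is used at some profiles and avoided at others. Here the conclusion can be checked by hand. Let superscripts indicate deleted edges. The edge $ji$ is not needed when $si$ is at most as costly as $sj$, and $ij$ is not needed otherwise. Hence $L=L^{ij}+L^{ji}-L^{ij,ji}$, and each term omits an agent.

\section{Further applications} \label{SEC:applications}

\subsection{Production with loops}

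The effect of cycles extends to linear production. Let $Q=\{x\in\R^N\mid Mx=b,\ 0\leq x\leq c\}$ be a non-empty polytope of production plans. Agent $i$ operates activity $i$ and incurs the loss $\theta_ix_i$, where $\theta_i>0$. The alternatives are the vertices of $Q$. A \emph{loop} is a non-zero vector $y\geq0$ with $My=0$.

\begin{corollary} \label{CO:loops}
If there is a loop, then a first-best rule exists.
\end{corollary}

Indeed, at a universal tie, the average $x$ of the efficient vertices is strictly positive. For small $\varepsilon>0$, the plan $x-\varepsilon y$ is then feasible and cheaper, which is impossible. So Corollary~\ref{CO:simple} applies. This covers every capacitated minimum-cost flow problem with one agent per edge on a graph with a directed cycle.

\subsection{Combinatorial auctions}

Suppose instead that the agents divide a set of jointly owned goods. Each agent has a publicly known, non-empty, finite list of bundles and an arbitrary private positive value for each. An alternative gives each agent at most one of her listed bundles, with no good given twice. Two agents are \emph{rivals} if a bundle on one list overlaps a bundle on the other.

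\begin{theorem}[Characterization of first-best auctions] \label{TH:auction}
A first-best rule exists if and only if the agents can be split into two non-empty groups with no rivals across groups.
\end{theorem}

Thus auctions have no counterpart to Figure~\ref{FIG:cycle}. Even a long chain of single-minded agents, each competing only with her neighbors, admits no first-best rule.

\section{Discussion} \label{SEC:discussion}

\subsection{Non-negative liabilities}

Unlike \citet{GHMR}, we allow liabilities to be negative. Nor do we impose participation constraints. This strengthens our negative results and qualifies the positive ones.

The qualification is unavoidable. Take a graph with one agent per edge and at least two paths. Each path is uniquely efficient at some profile and $\Theta$ is connected, so two distinct paths $P$ and $P'$ are efficient at some $\theta$. Lowering the loss $\theta_e$ of an edge $e\in P\cup P'$ lowers $L$ by the same amount. By Proposition~\ref{PR:box}, it also lowers $\phi_e$ by that amount. Non-negativity therefore requires $\phi_e(\theta)\geq\theta_e$ for all these edges. Liabilities then add up to more than $L(\theta)$, contradicting \textit{balance}.

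\subsection{Infinitely many alternatives}

Finiteness of $A$ is essential to Theorem~\ref{TH:main}. With a continuum of alternatives, $L$ may be smooth. Refunds based on its linear approximation then balance the budget to first order at any given profile. Yet~\eqref{EQ:box} fails as soon as some mixed derivative of $L$, taken once with respect to each agent, is non-zero \citep[compare][]{LM}. Such obstructions are of order $n$, and the theorem shows that they never arise on their own when $A$ is finite.

\section{Concluding remarks} \label{SEC:concluding}

For finitely many alternatives, we have traced the conflict between efficiency, strategy-proofness, and balance to a single cause, a lopsided tie that involves everyone. If there is no such tie, then~\eqref{EQ:rule} defines a first-best rule. In networks, the criterion shows exactly where liability agreements can rely on reports alone. We have not addressed computation. Formula~\eqref{EQ:rule} has exponentially many terms, and it remains open whether every network that admits a first-best rule admits one with quickly computable payments.

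\appendix

\section{Proofs}
\setcounter{proposition}{0}
\setcounter{theorem}{0}

\begin{proposition}[Box condition]
An efficient rule is strategy-proof if and only if there are functions $h_i$ with $\phi_i(\theta)=L(\theta)-h_i(\theta_{-i})$. A first-best rule exists if and only if $\Delta L(z)=0$ for each box $z$ for $N$.
\end{proposition}

\begin{proof}
If $\phi_i=L-h_i$, then an agent of type $\theta_i$ whose report leads to alternative $a$ bears $\ell(a,\theta)-h_i(\theta_{-i})$. Truthful reporting minimizes this.

Conversely, let the rule be efficient and strategy-proof, and fix $\theta_{-i}$. Reports that lead to the same alternative $a$ must lead to the same payment, say $\bar p(a)$. Moreover, $\phi_i$ is the minimum of $\ell_i(a,\theta_i)+\bar p(a)$ over the alternatives that $i$ can obtain. Hence $\phi_i-L$ is continuous in $\theta_i$. It equals $\bar p(\alpha(\theta))-\sum_{j\neq i}\ell_j(\alpha(\theta),\theta_j)$, which takes finitely many values. As $\Theta_i$ is connected, it is constant.

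For such a rule, $\beta=(n-1)L-\sum_ih_i$. The operator $\Delta$ annihilates any function that omits an agent, so
\begin{equation} \label{EQ:imbalance}
\Delta\beta=(n-1)\Delta L.
\end{equation}
Thus \textit{balance} implies~\eqref{EQ:box}. Conversely, \eqref{EQ:box} gives $\gamma_N=0$. Each $\gamma_K$ depends only on $\theta_K$, and $\sum_K\gamma_K=L$ by M\"obius inversion. The liabilities~\eqref{EQ:rule} therefore have the form $L-h_i$ and add up to $nL-(n-1)L=L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PR:lopsided}]
(i) The coefficients in $H_u(F)$ add up to zero, so $H_u(F)\in\lin F$. Suppose that $u_1,\dots,u_k$ are linearly dependent as functions on $\lin F$, as they are if $k>\dim F$. Then some $u_j$ is a combination of its predecessors on $\lin F$. It is thus constant on the face that remains after $j-1$ steps. Reversing $\sigma_j$ leaves the selection unchanged, and the terms cancel in pairs.

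(ii) The set of minimizers of a linear function on $F+G$ is the sum of its sets of minimizers on $F$ and $G$. Hence $x_{F+G}(\sigma)=x_F(\sigma)+x_G(\sigma)$. A list that resolves a polytope has at least as many entries as its dimension, so the second claim follows from (i).

(iii) Let $G=MF+c$, where $M$ is injective on $\lin F$. Then $u$ resolves $G$ if and only if $M^\top u$ resolves $F$, and $H_u(G)=MH_{M^\top u}(F)$. Every list agrees on $\lin F$ with one of the form $M^\top u$. The claim follows from (i).

(iv) Let the facet $F'$ minimize $w\cdot x$ and let $F''$ maximize it. Then $\lin F''\subseteq\lin F\cap w^\perp=\lin F'$. If $u$ resolves $F'$, it therefore resolves $F''$, the list $(w,u)$ resolves $F$, and
\begin{equation} \label{EQ:recursion}
H_{(w,u)}(F)=H_u(F')-H_u(F'').
\end{equation}
Choose $u$ with $H_u(F')\neq0$. As $\dim F''<\dim F'$, the last term is zero by (i).

(v) For a segment and a resolving list of length one, $H_u$ is the difference of the endpoints. Simplices follow by induction from (iv). For a polygon, only lists of length two matter. As in~\eqref{EQ:recursion}, the sum is then the difference between the vectors spanned by two opposite faces, oriented alike, where a vertex counts as zero. It vanishes for all lists exactly when every edge has a parallel edge of equal length. This is equivalent to central symmetry.
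\end{proof}

The next lemma lets us cross one surface at a time in the proof of Theorem~\ref{TH:main}.

\begin{lemma}[Crossing a single wall] \label{LE:wall}
Let $X$ be a connected $C^1$ manifold. Consider finitely many \emph{walls}, each the zero set of a $C^1$ function on $X$ whose differential vanishes nowhere. Let $\lambda$ be a locally constant, non-constant map from the complement of the walls to a finite set. Then there are a connected open set $B$ and a non-empty hypersurface $Z\subseteq B$ such that
\begin{enumerate}[label=(\roman*)]
\item each wall either misses $B$ or meets $B$ exactly in $Z$, and
\item $B\setminus Z$ has two components, on which $\lambda$ takes different constant values.
\end{enumerate}
\end{lemma}

\begin{proof}
The walls are closed and nowhere dense. Hence the closures of the level sets of $\lambda$ form a finite closed cover of $X$. Let $Y$ be the set of points that lie in at least two of these closures. A connected set that misses $Y$ meets only one of them. In particular, $Y\neq\emptyset$. As $\lambda$ is locally constant, each point of $Y$ lies on a wall.

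Choose $x\in Y$ on as few walls as possible, and a neighborhood $B_0$ of $x$ that meets only walls through $x$. By minimality, each point of $Y\cap B_0$ lies on every wall through $x$. Take any such wall $W$, and a coordinate ball $B\subseteq B_0$ centered at $x$ in which $W$ is a hyperplane. The two open half-balls miss $Y$, so $\lambda$ takes a single value on each. The two values differ because $x\in Y$. Hence $W\cap B\subseteq Y$, and so $W\cap B=Y\cap B$. Thus every wall through $x$ coincides with $Y$ near $x$. Shrinking $B$ and setting $Z=Y\cap B$ completes the proof.
\end{proof}

\begin{theorem}[Characterization of first-best problems]
Under Assumption~\ref{A:regular}, the following are equivalent: (a) there is a first-best rule; (b) the budget can be balanced to first order at each regular profile; (c) no tie is both universal and lopsided.
\end{theorem}

\begin{proof}
Clearly, (a) implies (b).

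\medskip
``(b) $\Rightarrow$ (c)'':
Let $\theta$ be regular and let $F=T(\theta)$ be universal. For each $\delta\in\R^d$, as $\varepsilon\downarrow0$,
\[ \textstyle
L(\theta+\varepsilon\delta)=L(\theta)+\varepsilon\min_{x\in F}x\cdot\delta+o(\varepsilon).
\]
Let $\pi_K$ be the projection that sets the components outside $K$ to zero. Apply~\eqref{EQ:imbalance} to the box with endpoints $\theta_i$ and $\theta_i+\varepsilon\delta_i$. For the rule provided by (b), the left side is $o(\varepsilon)$. Dividing by $\varepsilon$ and passing to the limit gives
\[
\sum_{K\subseteq N}(-1)^{n-|K|}\min_{x\in\pi_KF}x\cdot\delta=0\qquad\text{for all }\delta\in\R^d.
\]
A polytope is determined by the minima of linear functions on it, and these add under Minkowski sums. Hence
\[
\sum_{n-|K|\text{ even}}\pi_KF=\sum_{n-|K|\text{ odd}}\pi_KF.
\]
On both sides, successively minimize the linear functions given by a basis of $(\lin F)^\perp$. This preserves the identity and replaces each $\pi_KF$ by a face $Q_K$ with $\lin Q_K\subseteq\lin F$. Moreover, $Q_N=F$. If $i\notin K$, then $x_i=0$ for all $x\in\lin Q_K$. As $F$ involves $i$, it follows that $\dim Q_K<\dim F$ for each $K\neq N$. A list $u$ that resolves $F$ also resolves both sums of faces. By parts (i) and (ii) of Proposition~\ref{PR:lopsided}, $H_u(F)=0$. So $F$ is not lopsided.

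\medskip
``(c) $\Rightarrow$ (a)'':
Suppose that there is no first-best rule, so $\Delta L(z)\neq0$ for some box $z$. We construct a universal and lopsided tie. \textsc{Part~I} moves the box to regular types. \textsc{Part~II} sets up an induction, \textsc{Part~III} gives its step, and \textsc{Part~IV} extracts the tie.

\medskip
\textsc{Part I:}
Fix agent $i$ and the endpoints of the other agents. The function
\[
\theta_i\mapsto\sum_{v\in\{0,1\}^{N\setminus\{i\}}}\sgn(v)L(\theta_i,z^v)
\]
is locally Lipschitz and non-constant on $\Theta_i$. If it were constant near each regular type, its gradient would vanish almost everywhere and it would be constant. So there is a ball $U_i$, as in the definition of regularity, on which it is not constant. We can thus move both of $i$'s endpoints into $U_i$ while keeping $\Delta L\neq0$. Do this for each agent in turn. From now on, types lie in these balls, and $U_J\equiv\prod_{i\in J}U_i$.

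A \emph{gap} is a function $f=\ell(a,\cdot)-\ell(b,\cdot)$ on $U_N$, where $a,b\in A$. It is a sum of one term for each agent. Let $\supp f$ be the set of agents whose term has a nowhere vanishing gradient. The other terms are constant.

\medskip
\textsc{Part II:}
Fix an order on $A$. For a list $u=(u_1,\dots,u_r)$ in $\R^d$ with $r\geq0$, and signs $\sigma\in\{-1,1\}^r$, let $a_u(\theta,\sigma)$ be the alternative that lexicographically minimizes
\[
\big(\ell(a,\theta),\ \sigma_1u_1\cdot\nabla\ell(a,\theta),\ \dots,\ \sigma_ru_r\cdot\nabla\ell(a,\theta)\big),
\]
with any remaining indifference settled by the fixed order. The comparison of two alternatives with gap $f$ is decided by the first non-zero entry, if any, of $(f,\sigma_1u_1\cdot\nabla f,\dots,\sigma_ru_r\cdot\nabla f)$. Define
\[
\kappa_u(\theta)\equiv\sum_{\sigma\in\{-1,1\}^r}\sigma_1\cdots\sigma_r\,\nabla\ell_1(a_u(\theta,\sigma),\theta_1)\in\R^{d_1}.
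\]
For $r=0$, this is agent~1's marginal loss at the selected efficient alternative.

A \emph{stage} $(J,S,u)$ consists of a group $J\subseteq N$ containing agent~1, a list $u$ of length $r$, and a $C^1$ submanifold $S\subseteq U_J$ of codimension $r$, with the following two properties. Here $K\equiv N\setminus J$.
\begin{enumerate}[label=(S\arabic*)]
\item Each agent in $J\setminus\{1\}$ belongs to the support of a gap $f$ that has $\supp f\subseteq J$ and vanishes on $S$.
\item There is a non-empty open set $O\subseteq S\times U_K^2$ at each point of which
\[
\Phi(y,z)\equiv\sum_{v\in\{0,1\}^K}\sgn(v)\,\kappa_u(y,z^v)\neq0.
\]
\end{enumerate}

We first check that $J=\{1\}$, $S=U_1$, and the empty list form a stage. Let $G(y,z)\equiv\sum_v\sgn(v)L(y,z^v)$. The points $(y,z)$ at which no non-constant gap vanishes at any corner $(y,z^v)$ form an open set of full measure. On this set, the selected alternatives are locally constant, so $\Phi=\nabla_yG$ is continuous. If $\Phi$ vanished there, the locally Lipschitz function $G$ would not depend on $y$. This contradicts \textsc{Part~I}, so (S2) holds.

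In any stage, we may replace $S$ by a non-empty open subset of the projection of $O$ onto $S$. A continuous real function has constant sign (positive, negative, or zero) on some non-empty open subset of any given non-empty open set. Using this finitely many times, we may assume that $S$ is connected and has two further properties.
\begin{enumerate}[label=(S\arabic*),start=3]
\item For each gap $f$ with $\supp f\subseteq J$, the functions $f$ and $u_j\cdot\nabla f$, $j=1,\dots,r$, have constant signs on $S$.
\item Any two \emph{labels} agree either everywhere or nowhere on $S$. Here a label is one of the finitely many functions $y\mapsto\sum_am_a\nabla\ell_1(a,y_1)$ on $S$ with integers $|m_a|\leq2^{n+r}$.
\end{enumerate}

\medskip
\textsc{Part III:}
Given a stage with $J\neq N$ that satisfies (S3) and (S4), we construct one with a strictly larger group. Let $X\equiv S\times U_K^2$, a connected $C^1$ manifold. For each gap $f$ whose support meets $K$ and each $v\in\{0,1\}^K$, define the wall
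\[
Z(f,v)\equiv\{(y,z)\in X\mid f(y,z^v)=0\}.
\]
The gradient of $f(y,z^v)$ with respect to an endpoint is non-zero exactly for the endpoints $z_i^{v_i}$ with $i\in\supp f\cap K$. In particular, its differential on $X$ vanishes nowhere.

Off the walls, all alternatives $a_u((y,z^v),\sigma)$ are locally constant. Indeed, gaps whose support meets $K$ are non-zero at all corners, and the other comparisons are fixed by (S3). So, near each point off the walls, $\Phi$ equals a label, which is unique by (S4). The label is non-zero at points of $O$. It is zero at points with $z^0=z^1$, where the terms of $\Phi$ cancel. There are points of the latter kind off the walls, since for fixed $y$ each gap whose support meets $K$ has a nowhere dense zero set in $U_K$. Lemma~\ref{LE:wall} thus gives $B$, $Z$, and two different labels $\lambda^+$ and $\lambda^-$ on the two sides of $Z$.

Write $Z=Z(f,v^*)\cap B$. Exchanging an agent's two endpoints only permutes the walls and changes the sign of $\Phi$, so we may take $v^*=(1,\dots,1)$. Let $I\equiv\supp f\cap K$ and pick $i\in I$. Choose a vector $e\in\R^d$ that is zero outside component $i$ and satisfies $e\cdot\nabla f(y,z^{v^*})>0$ on a non-empty relatively open set $Z'\subseteq Z$.

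If a wall $Z(g,v)$ meets $B$, it coincides with $Z$ there. The differentials of $g(y,z^v)$ and $f(y,z^{v^*})$ are then non-zero multiples of each other along $Z$. Comparing their gradients with respect to the endpoints gives
\begin{equation} \label{EQ:same}
v_j=1\text{ for all }j\in I\qquad\text{and}\qquad e\cdot\nabla g(y,z^v)\neq0\text{ on }Z'.
\end{equation}

Let $u^+\equiv(e,u_1,\dots,u_r)$. Fix $(y,z)\in Z'$ and a sufficiently small $\eta>0$. For $\rho\in\{-1,1\}$, let $x_\rho\in B$ be obtained from $(y,z)$ by adding $\rho\eta e_i$ to the endpoint $z_i^1$. The two points lie on opposite sides of $Z$. We compare the terms of $\Phi(x_1)$ and $\Phi(x_{-1})$ corner by corner. Note that agent~1's type is not moved.

If $v_j=0$ for some $j\in I$, then by~\eqref{EQ:same} no wall $Z(g,v)$ meets $B$. The same alternatives are selected at this corner of $x_1$ and $x_{-1}$, so the two terms are equal.

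If $v_j=1$ for all $j\in I$, write $\theta=(y,z^v)$. We claim that
\begin{equation} \label{EQ:lex}
a_u(\theta+\rho\eta e,\sigma)=a_{u^+}(\theta,(\rho,\sigma)).
\end{equation}
It suffices to check that both sides rank any two alternatives alike. Let $g$ be their gap.
\begin{itemize}
\item If $\supp g\subseteq J$, the move affects neither $g$ nor $\nabla g$, and $e\cdot\nabla g=0$. The rankings agree.
\item If $\supp g$ meets $K$ and $g(\theta)\neq0$, both rankings follow the sign of $g(\theta)$.
\item If $\supp g$ meets $K$ and $g(\theta)=0$, then $e\cdot\nabla g(\theta)\neq0$ by~\eqref{EQ:same}. Both rankings follow the sign of $\rho\,e\cdot\nabla g(\theta)$.
\end{itemize}
This proves~\eqref{EQ:lex}, and so $\kappa_u(\theta+\eta e)-\kappa_u(\theta-\eta e)=\kappa_{u^+}(\theta)$. Summing over the corners and using (S4), we obtain, for each $(y,z)\in Z'$,
\begin{equation} \label{EQ:jump}
\sum_{v:\ v_j=1\text{ for }j\in I}\sgn(v)\,\kappa_{u^+}(y,z^v)=\Phi(x_1)-\Phi(x_{-1})=\pm\big(\lambda^+(y)-\lambda^-(y)\big)\neq0.
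\end{equation}

Now set
\[
J^+\equiv J\cup I\qquad\text{and}\qquad S^+\equiv\{(y,y')\in S\times U_I\mid f(y,y')=0\}.
\]
As $f$ has a non-zero gradient with respect to $y'$, the set $S^+$ is a $C^1$ submanifold of $U_{J^+}$ of codimension $r+1$. Property (S1) is inherited for the agents in $J$, and $f$ provides it for those in $I$. The left side of~\eqref{EQ:jump} is the function $\Phi$ of the triple $(J^+,S^+,u^+)$, evaluated at the point $(y,z_I^1)\in S^+$ and the box $z_{K\setminus I}$. Finally, $Z(f,v^*)$ is the product of $S^+\times U_{K\setminus I}^2$ with the set $U_I$ of unused endpoints $z_I^0$. So $Z'$ projects onto a non-empty open subset of $S^+\times U_{K\setminus I}^2$, and (S2) holds. Thus $(J^+,S^+,u^+)$ is a stage.

\medskip
\textsc{Part IV:}
After $r$ steps, where $1\leq r\leq n-1$, we reach a stage $(N,S,u)$, which we again take to satisfy (S3). By (S2), $\kappa_u(\theta)\neq0$ for some $\theta\in S$. This profile is regular. Let $F=T(\theta)$, and let $R$ be the $r$-dimensional normal space of $S$ at $\theta$.

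The gap between two alternatives in $\mathcal{E}(\theta)$ vanishes at $\theta$, and hence on $S$ by (S3). Its gradient therefore lies in $R$. So $\lin F\subseteq R$. If $u_1,\dots,u_r$ were linearly dependent as functions on $\lin F$, the terms of $\kappa_u(\theta)$ would cancel in pairs, as in the proof of Proposition~\ref{PR:lopsided}(i). They are thus independent. It follows that $\lin F=R$ and that $u$ resolves $F$.

Consequently, $\nabla\ell(a_u(\theta,\sigma),\theta)=x_F(\sigma)$ for each $\sigma$, and $\kappa_u(\theta)$ is agent~1's component of $H_u(F)\in\lin F$. Hence $F$ is lopsided and involves agent~1. For any other agent $j$, (S1) gives a gap that vanishes on $S$ and has $j$ in its support. Its gradient lies in $R=\lin F$ and has a non-zero component $j$. So $F$ is universal.
\end{proof}

We turn to networks. Let $D$ be an acyclic directed graph that is a union of paths between two terminals $s'$ and $t'$, and let $Q(D)$ be the convex hull of the edge-incidence vectors of all its paths from $s'$ to $t'$. By flow decomposition, $Q(D)$ is the set of non-negative unit flows from $s'$ to $t'$. It contains a strictly positive flow, so
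\begin{equation} \label{EQ:dimension}
\dim Q(D)=(\text{number of edges})-(\text{number of nodes})+1.
\end{equation}

\begin{lemma}[Blocks are lopsided] \label{LE:block}
If $D$ has at least two edges and no node other than $s'$ and $t'$ lies on all its paths, then $Q(D)$ is lopsided.
\end{lemma}

\begin{proof}
We use induction on the number of edges. If the terminals are the only nodes, $Q(D)$ is a simplex of positive dimension. Otherwise, let $j$ be the first non-terminal node in a topological order. All edges into $j$ come from $s'$. Some path visits $j$ and some path avoids it.

Suppose that a single edge $e$ enters $j$. Contracting $e$ leaves an acyclic graph whose paths correspond one-to-one to those of $D$, and this graph satisfies the hypotheses. As $x_e$ equals the total flow out of $j$, the two polytopes are affinely isomorphic. The claim follows by induction.

Suppose instead that two distinct edges $e$ and $e'$ enter $j$. They are parallel, so $D-e$ satisfies the hypotheses and $Q(D-e)$ is lopsided. By~\eqref{EQ:dimension}, it is a facet of $Q(D)$, namely the face on which $x_e=0$. The opposite face is spanned by the paths through $e$. Replacing $e$ by $e'$ maps it isomorphically onto the face of $Q(D-e)$ on which $x_{e'}=1$. This is a proper face of $Q(D-e)$, because some path avoids $j$. So the opposite face is not a facet of $Q(D)$, and Proposition~\ref{PR:lopsided}(iv) applies.
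\end{proof}

\begin{theorem}[Characterization of first-best networks]
A first-best rule exists if and only if no block contains an edge from every $E_i$.
\end{theorem}

\begin{proof}
Losses are linear, so all profiles are regular. Let the length of an edge be the sum of the agents' losses on it. At any profile, let $D$ be the union of the efficient paths. Along each edge of $D$, the distance from $s$ increases by the length of that edge, which is positive. So $D$ is a subnetwork, and all its paths are efficient.

Conversely, every subnetwork $D$ arises in this way. Number its nodes in topological order, and give each of its edges the difference between the numbers of its head and tail as length. Give all other edges a sufficiently large length, and split each length equally among the agents who bear losses on the edge.

The tie at a profile with subnetwork $D$ is the image of $Q(D)$ under the linear map $x\mapsto(x|_{E_i})_{i\in N}$, which is injective because the sets $E_i$ cover $E$. Moreover, $Q(D)$ is the product of the polytopes of the sections of $D$. A one-edge section contributes a point. A block contributes a lopsided polytope, by Lemma~\ref{LE:block}. By parts (i)--(iii) of Proposition~\ref{PR:lopsided}, the tie is therefore lopsided if and only if exactly one section of $D$ is a block.

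No edge of a block lies on all paths through the block. Otherwise, its ends would be the two terminals and it would be the only edge. Hence the tie involves $i$ if and only if some block among the sections of $D$ meets $E_i$.

A universal and lopsided tie thus yields a block that meets every $E_i$. Conversely, take such a block and a subnetwork of which it is a section. Keeping only one path through each other section gives a subnetwork whose tie is universal and lopsided. Theorem~\ref{TH:main} completes the proof.
\end{proof}

\begin{theorem}[Characterization of first-best auctions]
A first-best rule exists if and only if the agents can be split into two non-empty groups with no rivals across groups.
\end{theorem}

\begin{proof}
If there is such a split, $L$ is a sum of two functions that each omit a group, so~\eqref{EQ:box} holds.

Suppose that there is none. Call a pair of an agent and one of her listed bundles a \emph{bid}. Two bids \emph{conflict} if they have the same agent or overlapping bundles. The conflict graph is connected, so the bids can be numbered $1,\dots,m$ such that each bid after the first conflicts with an earlier one. Let $Q_k\subseteq\R^m$ be the convex hull of the incidence vectors of the conflict-free subsets of $\{1,\dots,k\}$. The alternatives correspond to the vertices of $Q_m$.

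Replacing negative values by zero does not change $L$. So, by continuity, if~\eqref{EQ:box} held for positive values, it would hold for all real values. With arbitrary real values, every non-empty face of $-Q_m$ is a tie. By Theorem~\ref{TH:main}, it suffices to find a lopsided face of $Q_m$ on which no coordinate is constant.

We construct lopsided faces $F_k$ of $Q_k$ on which none of $x_1,\dots,x_k$ is constant. Let $F_1$ be the segment $Q_1$. Given $F_k$, note that $Q_k$ is the proper face of $Q_{k+1}$ on which $x_{k+1}=0$. Some face $F_{k+1}$ of $Q_{k+1}$ has $F_k$ as a facet and is not contained in $Q_k$. Indeed, the faces of $Q_{k+1}$ that contain $F_k$ form the face lattice of a polytope \citep[Theorem~2.7]{Ziegler}, and the vertices of a polytope do not all lie in one proper face.

The set of minimizers of $x_{k+1}$ on $F_{k+1}$ is a proper face that contains the facet $F_k$, so it equals $F_k$. Let $G$ be the opposite face, on which $x_{k+1}=1$. Then $\lin G\subseteq\lin F_k$. Bid $k+1$ conflicts with some bid $j\leq k$, so $x_j=0$ on $G$, whereas $x_j$ is not constant on $F_k$. Hence $\dim G<\dim F_k$. By Proposition~\ref{PR:lopsided}(iv), $F_{k+1}$ is lopsided, and none of $x_1,\dots,x_{k+1}$ is constant on it. The face $F_m$ is the one required.
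\end{proof}

\end{document}
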